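# Rainbow connection and oriented diameter have no constant-factor approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the rainbow connection number and the oriented diameter of a graph are NP-hard to approximate within any constant factor. The previous hardness factors were 2 and 3/2. For rainbow connection we determine the approximation threshold up to an additive constant: on graphs of diameter at most $d$, ratio $d/4$ is NP-hard and ratio $d/4+13$ is achievable in polynomial time. For oriented diameter we show that the threshold is $\Theta(d)$, and we give an $O(\log n)$-approximation on $n$-vertex graphs.

## 1. Introduction

Input graphs are finite, simple and connected. A path in an edge-coloured graph is *rainbow* if its edges have distinct colours. A *rainbow colouring* is an edge colouring in which every two vertices are joined by a rainbow path. The *rainbow connection number* $\mathrm{rc}(G)$ is the least number of colours in such a colouring.

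The *oriented diameter* $\mathrm{od}(G)$ of a bridgeless graph is the least diameter of a strongly connected orientation of $G$. Both parameters are at least the diameter of $G$.

### Previous results

**Rainbow connection.** Computing $\mathrm{rc}$ is NP-hard [4]. Basavaraju, Chandran, Rajendraprasad and Ramaswamy [3] proved that $\mathrm{rc}(G)\le r(r+2)$ for bridgeless graphs of radius $r$. They obtained an $(r+3)$-approximation for all graphs, and hence ratio $d+3$ in terms of the diameter $d$. Chandran and Rajendraprasad [5] proved that distinguishing $\mathrm{rc}\le 2k+2$ from $\mathrm{rc}\ge4k+2$ is NP-hard for every $k$. This excludes ratios below 2.

**Oriented diameter.** Chvátal and Thomassen [6] proved in 1978 that deciding $\mathrm{od}(G)\le2$ is NP-hard, which excludes ratios below $3/2$. Fomin, Matamala and Rapaport [8] proved the same inapproximability for chordal graphs. The upper bound $\mathrm{od}(G)\le 2d^2+2d$ of [6] has been improved several times. Recently Ai, Feng, Lei and Ren [1] gave a polynomial-time construction attaining $d^2/2+7d$, whose leading coefficient is optimal. This is a $(d/2+7)$-approximation.

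To my knowledge, these are the best hardness factors and, up to lower-order terms, the best approximation ratios for general graphs. They leave open whether either problem has a constant-factor approximation.

### New results

**Theorem 1.** Fix an integer $r\ge2$. Given a bridgeless graph $G$ of radius $r$ and diameter $2r$, it is NP-hard to distinguish between:

- **Yes:** $\mathrm{rc}(G)\le 2r+1$ and $\mathrm{od}(G)\le4r$.
- **No:** $\mathrm{rc}(G)=r(r+2)$ and $\mathrm{od}(G)\ge r(r+2)$.

In particular, unless P = NP, neither parameter has a polynomial-time constant-factor approximation.

Every such graph satisfies $2r\le \mathrm{rc}(G)\le r(r+2)$. So it is hard to tell whether $\mathrm{rc}$ is within one of its trivial lower bound or equal to its largest possible value.

**Theorem 2.** A graph with diameter $d$ and $b$ bridges can be rainbow coloured in polynomial time with at most $d^2/4+17d/2+25/4+b$ colours. This gives a $(d/4+13)$-approximation.

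**Corollary 3.** Assume P ≠ NP, and fix $d\ge8$. On graphs of diameter at most $d$, the best polynomial-time approximation ratio lies

- between $d/4$ and $d/4+13$ for rainbow connection;
- between $d/8$ and $d/2+7$ for oriented diameter.

*Proof.* Take $r=\lfloor d/2\rfloor$ in Theorem 1. The two gaps are $r(r+2)/(2r+1)>(r+1)/2>d/4$ and $(r+2)/4>d/8$. The upper bounds are Theorem 2 and [1]. ∎

**Theorem 4.** Given a bridgeless graph $G$ on $n\ge3$ vertices, one can find in polynomial time an orientation of diameter at most $72\log_2 n\cdot\mathrm{od}(G)$.

### Ideas and credit

The starting point is the work of Mertzios, Molter, Morawietz and Spirakis [12] on temporal graphs of bounded stretch. Their reductions read a vertex colouring from the labels on the edges of a star. Equal labels spoil a short route, and the construction makes all other routes long. Their radius algorithm labels edges according to their distance from a root. Star encodings also appear in earlier work on rainbow connection [2], and hypergraph colouring was used in [5].

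We stack $r$ such encodings in a tree of depth $r$. In a yes-instance, one colouring serves every level, and labelling by distance from the root costs $O(r)$. In a no-instance, a single pair of vertices must take a detour at every level, at total cost $\Omega(r^2)$.

The difficulty is that a detour at one level could lead to a well-labelled part of the next level. Section 3 prevents this with a hypergraph version of the arc-digraph construction [9]. The colour-set argument used there is classical; see [9, 11], and [10] for its use in hardness proofs. The pigeonhole step in Section 4 follows the extremal example in [3]. Theorem 2 adapts the dominating core of [1] from orientations to colourings.

Besides elementary facts about network flows, the proofs of Theorems 1, 2 and 4 use two published results.

**Theorem A** (Dinur, Regev and Smyth [7]; see also [13]). For every constant $M\ge2$, it is NP-hard to distinguish 2-colourable 3-uniform hypergraphs from those that are not $M$-colourable. Here a colouring must leave no hyperedge monochromatic.

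**Theorem B** ([3]). A bridgeless graph of radius $r$ can be rainbow coloured in polynomial time with at most $r(r+2)$ colours.

## 2. Labelling by levels

In a rooted tree, the *level* of a vertex is its distance from the root. The *parent edge* of a non-root vertex joins it to its parent. "Up" means towards the root. Every vertex counts as its own ancestor and descendant.

**Lemma 5.** Let $G$ have a spanning tree $T$ with root $s$ and depth at most $\ell$. Give each non-root vertex a *type* in $\{1,\dots,q\}$, constant on each component of $T-s$. Call an edge *crossing* if its ends are non-root vertices of different types. Suppose that every non-root vertex has a descendant incident with a crossing edge.

Then a rainbow colouring with at most $q\ell+1$ colours can be found in polynomial time. If $q=2$, then also $\mathrm{od}(G)\le4\ell$.

*Proof.* For each $x\ne s$, choose an *escape route*: descend from $x$ to an end of a crossing edge, cross that edge, and ascend to $s$. It has length at most $2\ell$.

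Give colour $(i,a)$ to the parent edge of every vertex of level $i$ and type $a$. Give all non-tree edges one further colour $*$.

Consider distinct vertices $x,y$. If one is $s$, or their types differ, the tree path between them is rainbow. Otherwise let both have type $a$, with $x$ at level $i$ and $y$ at level at most $i$. Follow the escape route of $x$ and then descend from $s$ to $y$. In order, this walk uses

- colours $(j,a)$ with $j>i$;
- the colour $*$;
- colours $(j,a')$ for one type $a'\ne a$;
- colours $(j,a)$ with $j\le i$.

No colour repeats, so the walk contains a rainbow $x$–$y$ path.

For $q=2$, direct the parent edges of type-1 vertices down and those of type-2 vertices up. Direct crossing edges from type 1 to type 2, and other edges arbitrarily. For each $x\neq s$, one of its tree path and its escape route is directed towards $s$, and the other away from $s$. Both have length at most $2\ell$. ∎

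## 3. A hypergraph construction that confines short walks

A *system* $A$ consists of a finite set $V(A)$ and a set $E(A)$ of ordered triples, each with three distinct entries from $V(A)$. We use the following terms.

- $B\subseteq A$ means that $B$ is a system with $V(B)\subseteq V(A)$ and $E(B)\subseteq E(A)$.
- $\chi(A)$ is the least number of vertex colours leaving no triple monochromatic. It is 0 exactly when $V(A)$ is empty.
- $A$ is *full* if, for every vertex and each of the three positions, some triple has that vertex in that position.
- Two distinct vertices are *neighbours* if they lie in a common triple.
- A *walk of length $m$* is a sequence $x_0,\dots,x_m$ whose consecutive terms are equal or neighbours.
- A *homomorphism* is a vertex map that sends triples to triples, entry by entry. It sends walks to walks.

For $j\in\{1,2,3\}$, define a system $\delta_jA$ with vertex set $E(A)$. Let $p_j:E(A)\to V(A)$ return the $j$-th entry. We declare
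$$
(e^1,e^2,e^3)\in E(\delta_jA)\iff \big(p_j(e^1),p_j(e^2),p_j(e^3)\big)=e^j. \tag{1}
$$
The entries of $e^j$ are distinct, so $e^1,e^2,e^3$ are distinct. Thus $\delta_jA$ is a system, and $p_j:\delta_jA\to A$ is a homomorphism, called the *projection*. If $B\subseteq A$, then $\delta_jB\subseteq\delta_jA$, and the two projections agree on $\delta_jB$.

The triples of $\delta_jA$ can be described as follows. Take $f=(f_1,f_2,f_3)\in E(A)$ and put $e^j=f$. For each $m\ne j$, choose any $e^m\in E(A)$ with $p_j(e^m)=f_m$. We call the result a *lift* of $f$.

**Lemma 6.**

(a) If $A$ is full, then $p_j$ is onto and $\delta_jA$ is full.

(b) $\chi(A)\le2^{\chi(\delta_jA)}$.

(c) Let $B\subseteq A$. If the $j$-th entry of a triple of $\delta_jA$ lies in $V(\delta_jB)$, then that triple projects to a triple of $B$.

*Proof.* (a) Fullness makes $p_j$ onto, so the choices in a lift are always possible. Let $e\in E(A)$. It occurs in position $j$ of any lift of $e$. For $m\ne j$, choose $f\in E(A)$ with $f_m=p_j(e)$, and lift $f$ with $e^m=e$.

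(b) Let $\gamma$ be a colouring of $\delta_jA$ with no monochromatic triple. Colour $x\in V(A)$ by the set $S(x)=\{\gamma(e):p_j(e)=x\}$. Suppose that a triple $f$ has $S(f_1)=S(f_2)=S(f_3)$. This common set contains $\gamma(f)$. So $f$ has a lift whose entries all have colour $\gamma(f)$, a contradiction.

(c) By (1), the projected triple is $e^j$, which lies in $V(\delta_jB)=E(B)$. ∎

Put $\Psi=\delta_3\delta_2\delta_1$. Fix an integer $t\geq1$ and put $\Phi=\Psi^t$. Composing projections gives a homomorphism $\pi:\Phi A\to A$. Let $\tau$ be the $3t$-fold iterate of $x\mapsto2^x$.

**Lemma 7.** For fixed $t$, the system $\Phi A$ and the map $\pi$ can be computed in polynomial time. If $A$ is full, then $\Phi A$ is full and $\pi$ is onto. For every $B\subseteq A$:

(i) $\Phi B\subseteq\Phi A$ and $\pi(V(\Phi B))\subseteq V(B)$.

(ii) $\chi(B)\le\tau(\chi(\Phi B))$.

(iii) If a walk of length at most $t$ in $\Phi A$ starts in $V(\Phi B)$ and ends at $y$, then $\pi(y)\in V(B)$.

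*Proof.* Each of the $3t$ operations at most cubes the number of vertices, which gives the running time. All other claims except (iii) follow by iterating the facts above.

For (iii), let $p:\Psi A\to A$ be the projection. We first show:

> If $x\in V(\Psi B)$, and $y$ equals $x$ or is a neighbour of $x$ in $\Psi A$, then $p(y)\in V(B)$.

This is clear if $y=x$. Otherwise take a triple containing both, with $x$ in position $j$. Project this triple to $\delta_j\cdots\delta_1A$. Its $j$-th entry is now a vertex of $\delta_j\cdots\delta_1B$. By Lemma 6(c), the next projection is a triple of $\delta_{j-1}\cdots\delta_1B$, meaning $B$ itself if $j=1$. The remaining projections take it to a triple of $B$. This triple contains $p(y)$, which proves the claim.

We now prove (iii) for $\Psi^t$ by induction on $t\ge0$. Walks of length zero are covered by (i). Let $x_0,\dots,x_m$ be a walk in $\Psi^tA$, with $1\le m\le t$ and $x_0\in V(\Psi^tB)$. Project $x_1,\dots,x_m$ to $\Psi^{t-1}A$. This gives a walk of length at most $t-1$. By the claim, applied to $\Psi^{t-1}B\subseteq\Psi^{t-1}A$, it starts in $V(\Psi^{t-1}B)$. The induction hypothesis finishes the proof. ∎

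## 4. Proof of Theorem 1

### 4.1 Construction

Put $t=r(r+2)$, and take $\Phi$ and $\tau$ for this $t$. Define constants, depending only on $r$, by
$$
M_r=0,\qquad M_i=\tau(tM_{i+1})\quad(1\le i<r),\qquad M=tM_1 .
$$

Let $H$ be an instance of Theorem A for this $M$. We may assume that $H$ has at least one hyperedge and no isolated vertices. Let $A_1$ be the system on $V(H)$ containing all six orderings of every hyperedge. Put $A_{i+1}=\Phi A_i$ for $1\le i<r$. All these systems are full, and the maps $\pi:A_{i+1}\to A_i$ are onto.

Define a graph $F$ on the disjoint union of a root $s$ and the sets $V(A_1),\dots,V(A_r)$. The vertices of $A_i$ form level $i$. There are two kinds of edges.

- **Tree edges.** Every vertex of level 1 has parent $s$. Every vertex $x$ of level at least 2 has parent $\pi(x)$.
- **Links.** Two vertices of level $r$ are joined if they are neighbours in $A_r$.

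Let $G$ consist of $t^r+1$ copies of $F$ with their roots identified. For fixed $r$, it is constructed in polynomial time.

Surjectivity and fullness give two properties.

**(P1)** Every vertex has a descendant at level $r$.

**(P2)** Every vertex at level $r$ lies in a triangle of links whose three level-1 ancestors form a hyperedge of $H$.

By (P1) and (P2), every non-root vertex has a descendant linked to a vertex with a different level-1 ancestor. So every tree edge lies on a cycle. Every link lies on a cycle as well, and $G$ is bridgeless.

All vertices are within distance $r$ of $s$. Level-$r$ vertices in different copies are at distance $2r$. Hence $G$ has diameter $2r$ and radius $r$.

### 4.2 The yes case

Suppose that $H$ is 2-colourable. Let the type of each non-root vertex be the colour of its level-1 ancestor. By (P2), every level-$r$ vertex is incident with a crossing edge. By (P1), Lemma 5 applies with $q=2$ and $\ell=r$. It gives $\mathrm{rc}(G)\le2r+1$ and $\mathrm{od}(G)\le4r$.

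### 4.3 The no case

Suppose that $H$ is not $M$-colourable, so $\chi(A_1)>M$.

Let $P$ be a simple path in $F$ from a level-$r$ vertex to $s$. Write $|P|$ for its length and $w_i(P)$ for its first vertex at level $i$. Each edge changes the level by at most one, so $P$ visits $w_r(P),\dots,w_0(P)=s$ in this order.

The next lemma finds a starting vertex from which all short paths meet the same labels.

**Lemma 8.** Label the tree edges of $F$ using at most $t$ labels. There are a level-$r$ vertex $u$ and labels $c_1,\dots,c_r$ with the following property. For every $u$–$s$ path $P$ with $|P|\le t$ and every $1\le i\le r$, the parent edge of $w_i(P)$ has label $c_i$.

*Proof.* Give each non-root vertex the label of its parent edge.

If the vertices of a system are partitioned into classes, its chromatic number is at most the sum of the chromatic numbers of the induced subsystems. Since $\chi(A_1)>tM_1$, some label class therefore induces a subsystem $B_1\subseteq A_1$ with $\chi(B_1)>M_1$.

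Suppose that $i<r$ and that $B_i\subseteq A_i$ satisfies $\chi(B_i)>M_i=\tau(tM_{i+1})$. Lemma 7(ii) gives $\chi(\Phi B_i)>tM_{i+1}$. So some label class of $\Phi B_i$ induces a subsystem
$$
B_{i+1}\subseteq\Phi B_i\subseteq A_{i+1}\qquad\text{with}\qquad\chi(B_{i+1})>M_{i+1}.
$$

Let $c_i$ be the common label of the vertices of $B_i$. Since $\chi(B_r)>0$, we can choose $u\in V(B_r)$. By Lemma 7(i), the level-$i$ ancestor $u_i$ of $u$ lies in $V(B_i)$ for every $i\geq 1$.

Let $P$ be a $u$–$s$ path with $|P|\le t$. It suffices to show that $w_i(P)\in V(B_i)$ for each $i\geq1$. For $i=r$ this holds because $w_r(P)=u$.

Let $i<r$. All vertices of $P$ before $w_i(P)$ have level at least $i+1$, and the last of them is a child $y$ of $w_i(P)$. Replace each of these vertices by its ancestor at level $i+1$. The ends of a tree edge become equal, and the ends of a link become neighbours in $A_{i+1}$. We obtain a walk of length at most $t$ in $\Phi A_i$ from $u_{i+1}\in V(\Phi B_i)$ to $y$. By Lemma 7(iii), $w_i(P)=\pi(y)\in V(B_i)$. ∎

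Call $P$ *direct at level $i$* if its segment from $w_i(P)$ to $w_{i-1}(P)$ is just the parent edge of $w_i(P)$.

**Lemma 9.** Let $P,P'$ be paths from level $r$ to $s$, in the same copy of $F$ or in different copies. If there is no level at which both are direct, then $|P|+|P'|\ge t$.

*Proof.* Suppose that $P$ is not direct at level $i$. Its segment from $w_i(P)$ to $w_{i-1}(P)$ ends with the parent edge of a level-$i$ vertex $w'$. As $P$ is simple, $w'\ne w_i(P)$. Between these two vertices the path stays at levels at least $i$, so it must use a link. It therefore descends to level $r$ and returns. The segment has length at least $2(r-i)+2$.

The same holds for $P'$, and every segment has length at least 1. Hence
$$
|P|+|P'|\ge\sum_{i=1}^r\big(2(r-i)+3\big)=r(r+2)=t. \qquad ∎
$$

**Rainbow connection.** Suppose that $G$ has a rainbow colouring with fewer than $t$ colours. Apply Lemma 8 to every copy of $F$, using the colours as labels. Two of the $t^r+1$ copies yield the same sequence $(c_1,\dots,c_r)$. Let $u,u'$ be their selected vertices.

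A rainbow $u$–$u'$ path has length less than $t$ and passes through $s$. It splits into a $u$–$s$ path $P$ and a $u'$–$s$ path $P'$, each inside its own copy. If both were direct at level $i$, both would contain an edge of colour $c_i$, which is impossible. Lemma 9 gives $|P|+|P'|\ge t$, a contradiction.

Thus $\mathrm{rc}(G)\ge t$, and Theorem B gives equality.

**Oriented diameter.** Suppose that $G$ has an orientation of diameter less than $t$, and write $\vec d$ for directed distance. In one copy of $F$, label each tree edge "up" or "down" according to its direction, and take $u$ from Lemma 8.

Let $P$ be a shortest directed path from $u$ to $s$. Let $P'$ be the reverse of a shortest directed path from $s$ to $u$. Both lie in this copy and have length less than $t$. If $P$ is direct at level $i$, then $c_i$ is "up". If $P'$ is direct at level $i$, then $c_i$ is "down". So Lemma 9 gives
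$$
\vec d(u,s)+\vec d(s,u)\ge t.
$$
A second copy contains a vertex $u'$ satisfying the same inequality. Every path between the two copies passes through $s$, so $\vec d(u,u')+\vec d(u',u)\ge2t$. This contradicts the assumption that the diameter is less than $t$.

Thus $\mathrm{od}(G)\ge t$, and Theorem 1 is proved. ∎

## 5. Proof of Theorem 2

First let $G$ be bridgeless with diameter $d\ge1$, and put $g=\lceil d/2\rceil$. We find a core that needs only $O(d)$ colours and is within distance $g$ of every vertex.

Call a vertex set *large* if it contains a ball of radius $g$ of $G$. Any two such balls intersect, because $2g\ge d$. So two disjoint sets cannot both be large.

**Three classes.** Take a breadth-first spanning tree $T$. Its diameter is at most $2d$. Each edge of $T$ splits the vertices into two sides, at most one of which is large. Direct the edge towards its large side if there is one, and arbitrarily otherwise. The directed tree has a sink $z$, and no component of $T-z$ is large.

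List these components as $Z_1,\dots,Z_m$. Let $j$ be the largest index such that $X_1=Z_1\cup\dots\cup Z_j$ is not large. If $j=m$, put $X_2=X_3=\emptyset$. Otherwise put
$$
X_2=Z_{j+1},\qquad X_3=Z_{j+2}\cup\dots\cup Z_m.
$$
In this case $X_1\cup X_2$ is large, so $X_3$ is not. In both cases $X_1,X_2,X_3$ partition $V(G)\setminus\{z\}$, and none of them is large.

**The core.** Root $T$ at $z$, so that its depth is at most $2d$. Give the vertices of $X_a$ type $a$. Let $D$ consist of $z$ and all ancestors of ends of crossing edges. Lemma 5 applies to $G[D]$ with spanning tree $T[D]$. It gives a rainbow colouring of $G[D]$ with at most $6d+1$ colours.

Every vertex is within distance $g$ of $D$. Indeed, let $x\in X_a$. Since $X_a$ is not large, some path of length at most $g$ from $x$ leaves $X_a$. Its first vertex outside $X_a$ is either $z$ or an end of a crossing edge, and so lies in $D$.

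**The remaining edges.** Form $G^+$ from $G$ by adding all missing edges between $z$ and $D\setminus\{z\}$. This graph is bridgeless and has radius at most $g+1$. By Theorem B, rainbow colour it with at most $(g+1)(g+3)$ new colours. In $G$, use the core colouring on $G[D]$ and the new colouring on all other edges.

Given two vertices, take a rainbow path between them in $G^+$. If it meets $D$, replace the part between its first and last vertices in $D$ by a rainbow path of $G[D]$. Every retained edge has an end outside $D$, so it belongs to $G$ and keeps its colour. The result is a rainbow path of $G$.

The number of colours is at most
$$
(g+1)(g+3)+6d+1\le\frac{(d+3)(d+7)}4+6d+1=\frac{d^2}4+\frac{17d}2+\frac{25}4 .
$$
All steps take polynomial time.

**Bridges.** For a general graph we proceed as in [3]. Contract the $b$ bridges. The result is a single vertex or a simple bridgeless graph of diameter at most $d$. Colour it as above, and give each bridge its own new colour. A rainbow path in the contracted graph becomes a rainbow path in $G$ by inserting bridges.

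Any two bridges receive different colours in every rainbow colouring, because some pair of vertices is separated by each of them. Thus $\mathrm{rc}(G)\ge\max(d,b)$. For $d\ge2$ the approximation ratio is at most
$$
\frac d4+\frac{17}2+\frac{25}{4d}+1<\frac d4+13.
$$
For $d=1$, one colour is optimal. ∎

## 6. Proof of Theorem 4

Write $\lambda=\mathrm{od}(G)$. The algorithm does not need to know $\lambda$. Fix a vertex $s$ and a breadth-first tree $T$ rooted at $s$. Its depth is at most $\lambda$.

**Lemma 10.** For every $z\ne s$, one can find in polynomial time two edge-disjoint $z$–$s$ paths of total length at most $2\lambda$.

*Proof.* In an optimal orientation, take shortest directed paths from $z$ to $s$ and from $s$ to $z$. Send one unit of flow along the first and one unit backwards along the second. On shared edges the two units cancel. The result is an integral $z$–$s$ flow of value 2, with at most one unit on each edge, supported on at most $2\lambda$ edges. It contains the required paths. A pair of minimum total length can be computed by minimum-cost flow. ∎

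The algorithm works in rounds and maintains a vertex set $K$, initially $\{s\}$. After $q$ rounds the following invariant holds:

> Every oriented edge has both ends in $K$. Every vertex of $K$ has directed paths to and from $s$, each of length at most $4q\lambda$.

Call the components of $T-K$ *pieces*. For a vertex $x$, let $U(x)$ be the tree path from $x$ up to its first ancestor in $K$. It has length at most $\lambda$. If $x\in K$, it has no edges. Otherwise all its vertices except the last lie in the piece of $x$.

**Lemma 11.** Let $Z$ be a piece and $z\in Z$. One can find in polynomial time a trail (a walk without repeated edges) of length at most $3\lambda$ that starts in $K$, passes through $z$, ends outside $Z$, and has all internal vertices in $Z$.

*Proof.* Cut each path from Lemma 10 at its first vertex outside $Z$. Take the union of these two paths and $U(z)$, which has at most $3\lambda$ edges. Identify all its vertices outside $Z$ into one sink $\omega$, keeping parallel edges. Give every edge capacity one.

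This network has a $z$–$\omega$ flow of value 2. So the unit flow along $U(z)$ has a simple augmenting path. That path meets $\omega$ only at its end, so it does not cancel the flow on the last edge $e$ of $U(z)$.

After augmentation, exactly two edges at $\omega$ carry flow, both into $\omega$, and one of them is $e$. Flow decomposition gives two edge-disjoint $z$–$\omega$ paths, one of which ends with $e$. In $G$, that path ends in $K$. Traverse it backwards and then follow the other path. ∎

**One round.**

1. In each piece $Z$, choose a centroid $z$, so that each component of $T[Z]-z$ has at most $|Z|/2$ vertices. Let $R_Z$ be the trail through $z$ from Lemma 11, and let $y_Z$ be its last vertex.

2. Form an auxiliary graph on the pieces by joining $Z$ to the piece containing $y_Z$, whenever $y_Z\notin K$. Every subgraph of this graph has at most as many edges as vertices, so it can be properly 3-coloured greedily. Give piece $Z$ weight $|Z|^2$. Call the pieces of a heaviest colour class *active*.

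3. For each active piece $Z$, orient $R_Z$ from its start to $y_Z$, and orient $U(y_Z)$ upwards. Add all vertices of these walks to $K$.

**The directions are consistent.** In this paragraph, $K$ and the pieces are as at the start of the round. Each edge used has an end outside $K$, so it was not oriented earlier. If $Z$ is active, then $y_Z$ lies in no active piece. Hence each edge of $R_Z$ has an end in $Z$ and no end in another active piece. So the trails of different active pieces are edge-disjoint. The edges of the paths $U(y_Z)$ have no end in an active piece, so they lie on none of these trails. These paths may overlap one another, but all are directed upwards.

**The invariant is preserved.** Every added vertex lies on a directed walk of length at most $3\lambda+\lambda$ that starts and ends in the old set $K$. So the bounds on the distances to and from $s$ grow by at most $4\lambda$.

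**The number of rounds.** Let $W=\sum_Z|Z|^2$, summed over all pieces. Initially $W<n^2$. An active piece $Z$ loses its centroid, so the pieces replacing it have total weight at most $|Z|^2/2$. The pieces replacing an inactive piece have total weight at most its old weight. Active pieces carry at least a third of $W$, so each round multiplies $W$ by at most $5/6$.

Since $(6/5)^4>2$, we have $K=V(G)$ after $q\le\lceil8\log_2n\rceil\le9\log_2n$ rounds. Orient the remaining edges arbitrarily. Routing through $s$ shows that the diameter is at most $8q\lambda\le72\lambda\log_2n$. ∎

## 7. Remaining questions

For oriented diameter, Corollary 3 leaves the coefficient of $d$ between $1/8$ and $1/2$. In terms of $n$, the best ratio is unbounded (unless P = NP) and is $O(\log n)$, but its order of growth is not determined. I do not know whether rainbow connection has a polylogarithmic approximation.
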